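\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Tr{\operatorname{Tr}}
\def\Pf{\operatorname{Pf}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\HS{{\rm HS}}
\def\cD{{\cal D}}
\def\cK{{\cal K}}
\def\cX{{\cal X}}
\def\av#1{\langle #1\rangle}

\begin{document}

\noindent
{\bf\Large Orthogonal-Unitary Transitions of Wigner Matrices\\
and P\'olya Frequency Functions}

\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Let $W$ be an $N\times N$ real symmetric Wigner matrix, and let $B$ be any
deterministic real antisymmetric matrix with bounded norm and
$\Tr B^TB\le N^{1-\varepsilon}$. We determine all limits of the local
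eigenvalue statistics of $W+iB$ at a fixed energy in the bulk. Each limit is a
Pfaffian process, whose kernel is given by an entire function computed from the
singular values of $B$. The limits form an infinite-dimensional family, which
is a compactification of the set of symmetric P\'olya frequency functions. The
transition of Pandey and Mehta corresponds to the Gaussian functions, and it is
obtained only when $\|B\|\to0$. The statistics are those of the GOE if and only
if $\Tr B^TB\to0$, and those of the GUE if and only if $\Tr B^TB\to\infty$.

\vskip 0.3cm
\noindent{\bf running head:} Orthogonal-unitary transitions

\vskip 0.3cm
\noindent{\it Key words or phrases:} Wigner matrices, time-reversal symmetry,
universality classes, Pfaffian processes, P\'olya frequency functions.

\section{Introduction}

In Dyson's classification \cite{Dys}, the local statistics of the energy levels
of a complex quantum system are decided by its behavior under time reversal.
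Real symmetric Hamiltonians follow the Gaussian orthogonal ensemble (GOE), and
complex Hermitian ones follow the Gaussian unitary ensemble (GUE). His Brownian
motion model \cite{DysBM} describes a gradual passage from one class to the
other. Pandey and Mehta \cite{PM} solved the matrix model $W+iB$, where $W$ is a
GOE matrix and $B$ is an antisymmetric Gaussian matrix with entries of order
$1/N$. They found a one-parameter family of Pfaffian processes joining the two
classes. The circular analogue was solved by Pandey and Shukla \cite{PS}, and
the hard and soft edges by Forrester, Nagao and Honner \cite{FNH}.

Katori and Tanemura \cite{KT} obtained such transitions from diffusions
conditioned not to collide during a finite time. At the hard edge they
constructed a two-parameter family of infinite Pfaffian processes. The diagonal
entries of their matrix kernel are an integral over $[0,1]$ and an integral over
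$[1,\infty)$, which involve differintegrals of opposite orders.

In all these works the transition is driven by Gaussian noise. A magnetic field
or a magnetic impurity, on the other hand, is a fixed operator. Two questions
arise. How large must a given perturbation be to change the universality class?
Which processes can appear between the two classes? The universality of the
Pandey-Mehta ensembles themselves, in the bulk and at the edge, is the subject
of the recent preprint \cite{MPuniv}. Cipolloni, Erd\H{o}s and Schr\"oder
\cite{CESreal} showed that a macroscopic complex shift gives a real i.i.d.\
matrix the small singular values of a complex one. It is also known in physics
that, inside a fixed class, local and extended perturbations produce different
parametric correlations \cite{AM,SMS}.

The present paper answers both questions in the bulk of the spectrum, for real
Wigner matrices. To the singular values of $B$ we attach an entire function
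$$
\Lambda(k)=e^{\tau(k^2-1)}\prod_j\{1+\sigma_j(k^2-1)\}.
$$
The local limit of $W+iB$ is a Pfaffian process with a kernel of the same shape
as in \cite{PM,KT}. The function $\Lambda$ enters the integral over $[0,1]$, and
$1/\Lambda$ enters the integral over $[1,\infty)$. Different functions $\Lambda$
give different processes, all of them occur, and the only other limit is that of
the GUE. Thus the transition is universal with respect to the law of $W$ and the
eigenvectors of $B$, but it has infinitely many parameters. To our knowledge,
the classification and the sharp criteria for the two pure classes are new even
when $W$ is Gaussian. The spectral edges are not treated here.

Section 2 defines the processes and states the main theorem. In Section 3 we
solve a circular model for finite $N$. Section 4 gives an invariance principle
for perturbation determinants with Haar distributed eigenvectors. Section 5
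applies it to Wigner matrices when $\Tr B^TB$ is bounded. In Section 6 we let
$\Tr B^TB$ diverge at an arbitrarily slow rate. The appendices contain the proofs
of two lemmas and of the injectivity of the parametrization.

\section{Definition of Processes and Results}

\subsection{Wigner matrices with broken time-reversal symmetry}

Let $W$ be an $N\times N$ real symmetric matrix whose entries $W_{ab}$, $a\le b$,
are independent and centered, with variances $(1+\delta_{ab})/N$. The variables
$\sqrt N W_{ab}$ have one fixed law for $a<b$ and one for $a=b$, both with
finite moments of all orders. Let $B=B_N$ be a deterministic real antisymmetric
matrix such that
\begin{equation}\label{B}
\|B\|\le C_0,\qquad \kappa\equiv\Tr B^TB\le N^{1-\varepsilon_0}
\end{equation}
for some constants $C_0$ and $\varepsilon_0\in(0,1)$. We put $A=iB$ and $H=W+A$.
The nonzero eigenvalues of $A$ come in pairs $\pm b_j$, with $b_j>0$.

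Fix $E\in(-2,2)$, and set $v=\sqrt{4-E^2}/2$ and $m=-E/2+iv$. If $\lambda_j$ are
the eigenvalues of $H$, we define
$$
\xi_N=\sum_{j=1}^N\delta_{x_j},\qquad x_j=Nv(\lambda_j-E).
$$
Point processes are given the vague topology, and analytic functions the
topology of locally uniform convergence.

\subsection{Pfaffian processes associated with entire functions}

Let $\Omega_0$ be the set of $\omega=(\tau;\sigma_1,\sigma_2,\dots)$ such that
$$
\tau\ge0,\qquad 1\ge\sigma_1\ge\sigma_2\ge\dots\ge0,\qquad
|\omega|\equiv\tau+\sum_j\sigma_j<\infty .
$$
Convergence in $\Omega_0$ means convergence of $|\omega|$ and of every
$\sigma_j$. In particular, many small $\sigma_j$ may merge into $\tau$. We add a
point $\infty$, which is approached when $|\omega|\to\infty$, and obtain a
compact metrizable space $\Omega$. Parameter spaces of this type appear in the
work of Olshanski and Vershik \cite{OV} on infinite invariant matrices.

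For $\omega\in\Omega_0$ put
\begin{equation}
\Lambda_\omega(k)=e^{\tau(k^2-1)}\prod_{j\ge1}\{1+\sigma_j(k^2-1)\}
\end{equation}
and
\begin{align}
S(x)&=\frac1\pi\int_0^1dk\,\cos kx,\qquad
D_\omega(x)=\frac1\pi\int_0^1dk\,k\Lambda_\omega(k)\sin kx,\nonumber\\
I_\omega(x)&=\frac1\pi\int_1^\infty dk\,\frac{\sin kx}{k\Lambda_\omega(k)} .
\label{SDI}
\end{align}
We set $D_\infty=I_\infty=0$. We denote by $\Pi_\omega$ the law of the point
process with correlation functions
\begin{equation}\label{rho}
\rho_n(x_1,\dots,x_n)=\Pf\left[\begin{pmatrix}
D_\omega(x_i-x_j)&S(x_i-x_j)\\-S(x_i-x_j)&-I_\omega(x_i-x_j)
\end{pmatrix}\right]_{1\le i,j\le n}.
\end{equation}
Its existence is shown in Section 3.

On $[0,1]$ we have $0\le\Lambda_\omega\le e^{-|\omega|(1-k^2)}$. On $[1,\infty)$
the function $\Lambda_\omega$ is nondecreasing and at least $1+|\omega|(k^2-1)$.
It follows, using the second mean value theorem for $I_\omega$, that the
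functions (\ref{SDI}) are uniformly bounded and are continuous in
$\omega\in\Omega$ for each $x$. Hadamard's inequality gives
$|\rho_n|\le C^nn^{n/2}$. Hence (\ref{rho}) determines $\Pi_\omega$, and
$\Pi_\omega$ is continuous in $\omega$. The laws $\Pi_0$ and $\Pi_\infty$ are the
bulk limits of the GOE and the GUE with density $1/\pi$. The laws
$\Pi_{(\tau;0,0,\dots)}$ are those of Pandey and Mehta \cite{PM,Mehta}.

\subsection{Results}

Put
\begin{equation}\label{sigma}
\sigma(b)=\frac{(4-E^2)b^2}{(1-b^2)^2+(4-E^2)b^2}.
\end{equation}
Let $\omega_N\in\Omega_0$ have $\tau=0$, and let its $\sigma_j$ be the numbers
$\sigma(b_j)$ in decreasing order, followed by zeros.

\begin{thm}\label{main}
The process $\xi_N$ converges in law if and only if $\omega_N$ converges in
$\Omega$. If $\omega_N\to\omega$, the limit is $\Pi_\omega$, and the correlation
functions converge weakly to $(\ref{rho})$. The same holds along subsequences.
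The map $\omega\mapsto\Pi_\omega$ is injective, and every $\Pi_\omega$ is the
limit for some sequence $B_N$.
\end{thm}

The ratio $\sigma(b)/b^2$ is bounded above and below for $b\le C_0$, so the
theorem has the following consequence.

\begin{cor}
The limit of $\xi_N$ is

{\rm(i)} the GOE process if and only if $\Tr B^TB\to0$;

{\rm(ii)} the GUE process if and only if $\Tr B^TB\to\infty$;

{\rm(iii)} the Pandey-Mehta process with parameter $\tau$ if and only if
$\|B\|\to0$ and $(4-E^2)\Tr B^TB\to2\tau$.
\end{cor}

\noindent{\bf Remark 1.}
If $\omega\in\Omega_0\setminus\{0\}$ and $\sigma_1<1$, then $1/\Lambda_\omega$ is
proportional to $e^{-\tau k^2}\prod_j(1+a_j^2k^2)^{-1}$ with
$a_j^2=\sigma_j/(1-\sigma_j)$. By Schoenberg's theorem \cite{Sch}, these are
exactly the Fourier transforms of the symmetric P\'olya frequency functions. The
latter are the symmetric step densities whose Karlin-McGregor determinants are
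all nonnegative. So the transitions are indexed by the step laws that admit a
determinantal theory of non-colliding paths. Brownian motion is one of them.

\vskip 2mm
\noindent{\bf Remark 2.}
Each pair of eigenvalues with $b_j=1$ contributes the factor $k^2$ to $\Lambda$.
Up to sign, $r$ such pairs differentiate $D$ and integrate $I$, each $2r$ times.
This is analogous to the differintegrals of opposite orders in \cite{KT}. Note
also that $\sigma(b)=\sigma(1/b)$. Making a perturbation of rank two very strong
therefore brings the statistics back towards those of the GOE.

\vskip 2mm
\noindent{\bf Remark 3.}
By conditioning, the theorem applies to random $B$ independent of $W$. The
Gaussian matrix $B$ of \cite{PM} falls under case (iii).

\section{Correlation Functions Given by Pfaffians}

Let $U$ be drawn from the circular orthogonal ensemble (COE) \cite{Mehta}. Thus
$U=O\,{\rm diag}(e^{i\theta_j})O^T$, where $O$ is Haar orthogonal and independent
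of the angles. The angles have density proportional to
$\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|$. The law of $U$ is invariant under
$U\mapsto gUg^T$ for unitary $g$. For a unitary matrix $X$ with eigenangles
$\theta_j\in(-\pi,\pi]$, we write $\xi(X)=\sum_j\delta_{N\theta_j/2}$.

Let $r\ge1$ and $\omega=(0;\sigma_1,\dots,\sigma_r,0,\dots)$, with
$\sigma_j=\sin^2\phi_j$ and $0<\phi_j<\pi/2$. Put
\begin{equation}\label{Vr}
V=\prod_{j=1}^r\{1+(e^{i\alpha_j}-1)w_jw_j^*\}.
\end{equation}
Here $w_j$ is uniform on the unit sphere of $\C^N$. The angle $\alpha_j$ has
density proportional to $e^{c_j\alpha}\sin^{N-1}(\alpha/2)$ on $(0,2\pi)$, where
$c_j=-(N/2)\cot\phi_j$. All these variables and $U$ are independent. The use of
such factors follows the idea of the cyclic P\'olya ensembles of \cite{KLZF}.

\begin{prop}\label{exact}
For even $N$, the correlation functions of $\xi(UV)$ are given by
$(\ref{rho})$, with $\int dk$ in $(\ref{SDI})$ replaced by $2/N$ times the sum
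over $k\in\{1/N,3/N,5/N,\dots\}$ in the same range. Consequently $\xi(UV)$
converges in law to $\Pi_\omega$ along even $N$.
\end{prop}

\begin{proof}
The irreducible characters of $U(N)$ are $\chi_p=a_p/a_{p^0}$. Here
$a_p=\det[e^{ip_k\theta_j}]$, the numbers $p_1>\dots>p_N$ lie in
$\mathbb Z+\frac12$, and $p^0$ lists those of modulus less than $N/2$. Let all
the angles but one tend to zero. This gives
$$
\frac{\chi_p(e^{i\alpha},1,\dots,1)}{\chi_p(1)}
=\frac{(N-1)!}{(2i\sin(\alpha/2))^{N-1}}
\sum_k\frac{e^{ip_k\alpha}}{\prod_{l\ne k}(p_k-p_l)} .
$$
The average over $\alpha=\alpha_j$ is a multiple of the divided difference of
$(c_j+ip)^{-1}$. It is therefore $\prod_k(c_j+ip_k)^{-1}$ times a constant
independent of $p$. The factors in (\ref{Vr}) have conjugation invariant laws,
so Schur's lemma yields
$$
\E\chi_p(UV)={\rm const}\cdot\E\chi_p(U)\prod_{j,k}(c_j+ip_k)^{-1}.
$$

For an odd sequence $e_p$ let
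$\epsilon(\theta)=(2\pi)^{-1}\sum_{p\in\mathbb Z+1/2}e_pe^{ip\theta}$. By de
Bruijn's formula, the integral of $\chi_p$ against
\begin{equation}\label{dens}
a_{p^0}(\theta)\,\Pf[\epsilon(\theta_i-\theta_j)]
\end{equation}
is a constant times $\Pf[e_{p_k}\delta_{p_k+p_l,0}]$. When $e_p=1/(ip)$, we have
$\epsilon=\frac12{\rm sgn}$ on $(-2\pi,2\pi)$, and (\ref{dens}) is proportional
to the COE density. Moreover
$\prod_j(c_j+ip)(c_j-ip)={\rm const}\cdot\Lambda_\omega(2p/N)$. Since characters
determine the law of the eigenangles, those of $UV$ have density proportional to
(\ref{dens}) with $e_p=\{ip\Lambda_\omega(2p/N)\}^{-1}$.

By \cite[Theorem 1.1]{Rains}, a density proportional to
$\det[\varphi_p(\theta_j)]\Pf[\epsilon(\theta_i,\theta_j)]$ has Pfaffian
correlation functions with the kernel
$$
\sum_{p,q}\mu_{pq}
\binom{\varphi_p(\theta)}{(\epsilon\varphi_p)(\theta)}
\big(\varphi_q(\theta'),\,(\epsilon\varphi_q)(\theta')\big)
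-\begin{pmatrix}0&0\\0&\epsilon(\theta,\theta')\end{pmatrix}.
$$
Here $\epsilon$ acts as an integral operator, and $\mu$ is the transposed inverse
of $[\int\varphi_p\,\epsilon\varphi_q]$. In our case $\varphi_p=e^{ip\theta}$
with $|p|<N/2$. Thus $\epsilon\varphi_p=e_p\varphi_p$ and
$\mu_{pq}=\delta_{p+q,0}/(2\pi e_q)$. Put $x=N\theta/2$ and $k=2p/N$. Multiplying
the two diagonal entries by reciprocal constants does not change the Pfaffians,
and we obtain the stated kernel. The sums converge uniformly on compact sets to
(\ref{SDI}).
\end{proof}

These $\omega$ are dense in $\Omega$. By the continuity of (\ref{SDI}), the law
$\Pi_\omega$ exists for all $\omega\in\Omega$.

\section{Perturbation Determinants and Matrix Inversion}

We write $\|\cdot\|_\HS$ for the Hilbert-Schmidt norm and $\|\cdot\|_p$ for the
$L^p$ norm of a random variable. The notation $X\lesssim Y$ means $X\le CY$. A
function $f$ on $\R$ is identified with the matrix ${\rm diag}(f(x_j))$.

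\subsection{An invariance principle}

The matrices below need not be small, but their squares are. If
$\|\cK^2\|_\HS\le1/2$, then
\begin{equation}\label{square}
\begin{gathered}
\|(1+\cK)^{-1}\|\le2(1+\|\cK\|_\HS),\\
|\log\det(1+\cK)|\lesssim|\Tr\cK|+|\Tr\cK^2|+(1+\|\cK\|_\HS)\|\cK^2\|_\HS .
\end{gathered}
\end{equation}
These follow from $(1+\cK)^{-1}=(1-\cK)(1-\cK^2)^{-1}$ and from the series for
the logarithm. For $z$ in the upper half-plane $\C_+$ and $L>0$ we put
$$
d_L(x)=\Big(\frac1{x-z}-\frac{i\pi}{2L}\Big){\bf 1}_{(|x|\le L)} .
$$

Let $L_N\to\infty$. Suppose that for each $N$ we are given random points
$x_1,\dots,x_K$ in $[-L_N,L_N]$, where $K$ may be random, and random complex
$K\times K$ matrices $Y$ and $Y_1(z)$. Let $R$ be Haar distributed on $O(K)$
conditionally on these data. Let $\cD_N$ be a random analytic function on $\C_+$
without zeros. We assume the following.

\begin{itemize}
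\item[(a)] The process $\sum_j\delta_{x_j}$ converges in law to $\Pi_0$. For
$|x|\le L_N$, the number $n(x)$ of points between $0$ and $x$ satisfies
$\E|n(x)-|x|/\pi|\lesssim(1+|x|)^{3/4}$.
\item[(b)] The trace of every nonempty word in $Y/K$, $Y^T/K$ and their complex
conjugates converges in probability to a constant. For each $z$,
$(\|Y_1\|_\HS+|\Tr Y_1|)/K\to0$ in probability.
\item[(c)] The functions $\cD_N'/\cD_N$ are tight. For each fixed $z=iy$,
$$
\cD_N(z)=(1+o(1))\det\big(1+R^T(Y+Y_1)R\,d\big)
$$
in probability. Here $d$ is a deterministic function on $[-L_N,L_N]$, and
$d-d_{L_N}$ has supremum norm, total variation and integral $O(1/L_N)$.
\end{itemize}

\begin{prop}\label{inv}
Under {\rm(a)--(c)}, the pair $(\sum_j\delta_{x_j},\cD_N)$ converges in law. The
limit depends only on the constants in {\rm(b)}.
\end{prop}

\begin{proof}
Put $\Xi=R^T(Y+Y_1)R$. We may restrict to the event that the trace and the
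Hilbert-Schmidt norm of $Y+Y_1$ are at most $CK$.

{\it Step 1: moments.} Write a uniform unit vector as $g/|g|$ with $g$ standard
Gaussian, and use the independence of $g/|g|$ and $|g|$. With polarization this
gives $\|\Xi_{ik}\|_4\lesssim1$ conditionally on the data.

If $Z_l$ are exchangeable and bounded in $L^2$, expanding the square shows that
$$
\Big\|\sum_lh_lZ_l\Big\|_2\lesssim\varepsilon_h\equiv
\Big|\sum_lh_l\Big|+\Big(\sum_l|h_l|^2\Big)^{1/2}.
$$
Apply this to $Z_l=\Xi_{ll}$, and to $Z_l=\Xi_{il}\Xi_{lk}$ with $l\ne i,k$.
Conditionally on the data, we obtain
\begin{equation}\label{exch}
\|\Tr\Xi h\|_2+\|(\Xi h\Xi)_{ik}\|_2\lesssim\varepsilon_h .
\end{equation}

{\it Step 2: estimates on one scale.} Let $z=iy$ with $y$ large. Put
$\ell_j=y^{2^j}$, and let $J$ be the first index with $\ell_J\ge L_N$. Define
$d^{(0)}=0$, $d^{(j)}=d_{\ell_j}$ for $0<j<J$, and $d^{(J)}=d$.

Fix $j<J$, and write $\ell=\ell_j$ and $h=d^{(j+1)}-d^{(j)}$. This function is
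supported in $|x|\le\ell^2$, and
$$
|h(x)|\lesssim\frac1{\ell+|x|},\qquad
\Big|\int h\,dx\Big|\lesssim\ell^{-1/2},\qquad
\int(1+|x|)^{3/4}|dh(x)|\lesssim\ell^{-1/4}.
$$
For $j=J-1$ the constants may depend on $y$. This is harmless, because then
$\ell\ge L_N^{1/2}\to\infty$. By (a) and integration by parts,
$\E\varepsilon_h\lesssim\ell^{-1/4}$.

Restrict all matrices to the points in $|x|\le\ell^2$, and put
$$
\gamma(x)=(1+|x|)^{-1},\quad\cX=\gamma^{1/2}\Xi\gamma^{1/2},\quad
\cK=\cX h/\gamma,\quad\cK_j=\cX d^{(j)}/\gamma .
$$
Then $\det(1+\cK_j)=\det(1+\Xi d^{(j)})$ and $\E\Tr\gamma\lesssim\log\ell$. Let
$a=1/600$. By (\ref{exch}) and Markov's inequality, with probability
$1-O(\ell^{-a})$,
\begin{equation}\label{good}
\begin{gathered}
\|\cX\|_\HS\lesssim\ell^{1/200},\\
\|\cK\cX\|_\HS+|\Tr\cK|+|\Tr\cK^2|+|\Tr\cK\cK_j|\lesssim\ell^{-1/5}.
\end{gathered}
\end{equation}
Hence (\ref{good}) holds for all $j$ with probability $1-O(y^{-a})$.

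{\it Step 3: induction on scales.} On this event we claim that $1+\cK_j$,
restricted to $|x|\le\ell_j$, has an inverse of norm at most $\ell_j^{1/50}$.
This is clear for $j=0$. Suppose it holds for $j$. On $|x|\le\ell^2$ the matrix
$1+\cK_j$ is block triangular, so its inverse there has norm $O(\ell^{1/40})$. By
(\ref{square}), $\|(1+\cK)^{-1}\|\lesssim\ell^{1/200}$. Now
\begin{gather*}
1+\cK_j+\cK=(1+\cK)(1+\cK_j)(1-{\cal E}),\\
{\cal E}=(1+\cK_j)^{-1}(1+\cK)^{-1}\cK\cK_j .
\end{gather*}
The product of the two inverses differs from $1$ by $O(\ell^{1/25})$ in
Hilbert-Schmidt norm. Therefore
$\|{\cal E}\|_\HS+|\Tr{\cal E}|\lesssim\ell^{1/25-1/5}$. The new inverse has norm
$O(\ell^{3/100})$, which is at most $(\ell^2)^{1/50}$ for large $y$. This proves
the claim.

By the same factorization and (\ref{square}), the step from $j$ to $j+1$
multiplies the determinant by $1+O(\ell_j^{-1/10})$. Thus, with probability
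$1-O(y^{-a})-o(1)$,
\begin{equation}\label{trunc}
\cD_N(iy)=\big(1+O(\ell_j^{-1/10})+o(1)\big)\det(1+\Xi d^{(j)})
\quad\mbox{for all }j<J.
\end{equation}
The case $j=0$ and the tightness of $\cD_N'/\cD_N$ show that $\cD_N$ is tight.

{\it Step 4: the limit.} Label the points by their distance from $0$. By the
Gaussian representation in Step 1, $Y_1$ contributes $o(1)$ to each entry of
$\Xi$. The first $n$ columns of $R$ are $g(g^Tg)^{-1/2}$, where $g$ is a
$K\times n$ Gaussian matrix. So the $n\times n$ corner of $\Xi$ is
$g^T(Y/K)g+o(1)$. These quadratic forms have uniformly exponential tails, and
their joint cumulants are combinations of the traces in (b). Hence the points and
the array $\Xi$ have a joint limit $(\xi^0,\Xi^\infty)$. It does not depend on
$z$, and its law depends only on the constants in (b).

Take two subsequential limits $\cD$ and $\tilde\cD$, possibly of different models
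with the same constants. Couple them so that they share $(\xi^0,\Xi^\infty)$. By
(\ref{trunc}), with probability $1-O(y^{-a})$ both $\cD(iy)$ and $\tilde\cD(iy)$
equal $\lim_j\det(1+\Xi^\infty d_{\ell_j})$. Two distinct analytic functions
agree at only countably many points. By Fubini's theorem,
$\P(\cD\not\equiv\tilde\cD)\lesssim y^{-a}$ for almost every large $y$. So this
probability is zero.
\end{proof}

In our applications $\cD_N'/\cD_N=s_N^0-s_N$, where $s_N^0$ and $s_N$ are tight
sequences of Herglotz functions. Their poles are the unperturbed and the
perturbed points, respectively. (See \cite{AW} for random Herglotz functions in
spectral problems.) By Stieltjes inversion, Proposition \ref{inv} then shows that
the perturbed points converge in law, with a limit that depends only on the
constants in (b).

\subsection{The circular ensemble with an arbitrary perturbation}

For a unitary matrix $V$, the nonzero singular values of $(V-V^T)/2$ come in
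equal pairs. Let $\omega(V)\in\Omega_0$ have $\tau=0$, and let its $\sigma_j$ be
their squares, one from each pair.

\begin{thm}\label{circ}
If $V_N$ are deterministic unitary matrices and
$\omega(V_N)\to\omega\in\Omega_0$, then $\xi(UV_N)$ converges in law to
$\Pi_\omega$.
\end{thm}

\begin{proof}
Let $x_j$ be the points of $\xi(U)$. A direct calculation gives
\begin{equation}\label{circdet}
\cD_N(z)\equiv\frac{\det(UV-e^{2iz/N})}{\det V\,\det(U-e^{2iz/N})}
=\det(1+O^TYO\,d),
\end{equation}
where
$$
Y=\frac{N}{2i}(1-V^{-1}),\qquad d(x)=\frac1N\Big(\cot\frac{x-z}N-i\Big).
$$
We take $K=N$, $L_N=\pi N/2$, $R=O$ and $Y_1=0$. Condition (a) is classical for
the COE, whose number variance is $O(1+|x|)$ \cite{Mehta}. The function $d$ has
integral zero and satisfies (c).

For either spectrum, the Herglotz function $s(z)=N^{-1}\sum_j\cot((x_j-z)/N)$ has
a translation invariant law and equals $i$ at $i\infty$. The mean value property
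gives $\E\Re(-is)^{1/2}=1$. Hence $\E|s|^{1/2}\le\sqrt2$, and these functions are
tight.

Neither $\omega(V)$ nor the law of $\xi(UV)$ changes under $V\mapsto g^TVg$ with
$g$ unitary. By Wigner's normal form \cite{Wig}, such a map turns $V$ into a
direct sum of an identity matrix and of plane rotations by angles
$\phi_j\in(0,\pi/2]$. Then $\sigma_j=\sin^2\phi_j$.

For this $V$, each trace in (b) is $\sum_j\psi(\phi_j)$ with $\psi$ smooth, even
and zero at the origin. Thus $\psi(\phi_j)=c\sigma_j+O(\sigma_j^2)$. Since
$\sigma_j\lesssim1/j$, the trace converges to a limit determined by $\omega$. By
Proposition \ref{inv}, $\xi(UV_N)$ has a limit law $\tilde\Pi_\omega$ that
depends only on $\omega$. This holds for every approximating sequence, so a
diagonal argument shows that $\tilde\Pi_\omega$ is continuous in $\omega$.

Now take the random matrix (\ref{Vr}). We have $\alpha_j\to2\phi_j$ in
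probability, and the vectors $w_j,\bar w_j$ are asymptotically orthonormal. Hence
$\omega(V)\to(0;\sigma_1,\dots,\sigma_r,0,\dots)$ in probability. Conditioning on
$V$ and using Proposition \ref{exact}, we find $\tilde\Pi_\omega=\Pi_\omega$ on a
dense subset of $\Omega_0$. By continuity they agree everywhere.
\end{proof}

\section{Asymptotic Behavior for Bounded $\Tr B^TB$}

\subsection{Resolvent estimates}

We write $\av X=N^{-1}\Tr X$ and $X_{uu'}=u^*Xu'$. An {\it entry} of $X$ means
$X_{uu'}$ for any deterministic unit vectors $u,u'$. Put
\begin{gather*}
G(z)=\Big(H-E-\frac z{Nv}\Big)^{-1},\qquad M=(A+\bar m)^{-1},\\
s(z)=\frac{\av{G(z)}+E/2}v=\sum_j\frac1{x_j-z}+\frac E{2v}.
\end{gather*}
For $\lambda\ge1$ we have the standard relations
\begin{equation}\label{ward}
|G_{uu}(x+iy)|\le\lambda|G_{uu}(x+i\lambda y)|,\qquad
\frac{|G(z)u|^2}N=\frac{v\Im G_{uu}(z)}{\Im z}.
\end{equation}
The notation $X\prec Y$ means that $\P(|X|>N^\varepsilon Y)\le N^{-n}$ for all
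$\varepsilon,n>0$ and large $N$. Our variables have polynomially bounded moments,
so such bounds pass to expectations. In this subsection the $W_{ab}$ need not be
identically distributed. The estimates are uniform given $E$, (\ref{B}) and the
bounds on the moments.

The bulk local law of \cite[Theorem 2.2]{EKS} gives
\begin{equation}\label{LL}
(G(z)-M)_{uu'}\prec(\Im z)^{-1/2}+N^{-\varepsilon_0/2},
\qquad\Im z\ge1,\quad|z|\le N^{1/2}.
\end{equation}
Indeed, for $\Im z\ge N^\varepsilon$ that theorem bounds the entries of
$G-\tilde M$ by $(\Im z)^{-1/2}$ in the bulk. Here $\tilde M$ is the solution
with positive imaginary part of
$$
\tilde M^{-1}=A-E-z/(Nv)-\av{\tilde M}-\tilde M^T/N.
$$
The imaginary part of this equation gives $\av{\tilde M^*\tilde M}\le1$.
Multiplying the equation by $\tilde M$ and taking the trace then gives
$\av{\tilde M}=m+O(N^{-\varepsilon_0/2})$. So we are in the bulk, and
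$\|\tilde M-M\|\lesssim N^{-\varepsilon_0/2}$. Smaller $\Im z$ are covered by
(\ref{ward}) and polarization.

By the resolvent expansion, the bound $G_{uu'}\prec1$ persists when one or two of
the $W_{ab}$ are multiplied by numbers in $[0,1]$. This controls all Taylor
remainders below.

Let $\partial_{ab}$ be the derivative in the direction $e_ae_b^T+e_be_a^T$. If
the derivatives of $f(W)$ are $\prec1$, Taylor's formula gives
\begin{equation}\label{IBP}
\E W_{ab}f=N^{-1}\E\partial_{ab}f+O(N^{-3/2})\E|\partial_{ab}^2f|
+O(N^{-2+\varepsilon}).
\end{equation}
Let $\Psi$ be a function of the eigenvalues that is $\prec1$ together with its
derivatives, and write $d\Psi=\Tr({\cal G}\,dH)$. Apply (\ref{IBP}) to
$\av{WG}\Psi$. Since $\av{AG}\prec\av{|A|}\le N^{-\varepsilon_0/2}$, we obtain
the loop equation
\begin{equation}\label{loop}
\E[(s(z)^2+1)\Psi]=
\frac{\E[\Tr{\cal G}G+\Tr{\cal G}^TG-\Psi\Tr G^TG]}{(Nv)^2}
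+O(N^{-\varepsilon_0/3}).
\end{equation}

We also need bounds without the factor $N^\varepsilon$. They are proved in
Appendix A.

\begin{lem}\label{mom}
For each $p$ there are $C,\delta>0$ such that, for large $N$,

{\rm(i)} $\|s(z)-i\|_p\le C/\Im z$ if $\Im z\ge1$ and $|z|\le N^\delta$;

{\rm(ii)} $\|G_{uu'}(iy)\|_p\le C$ and $\|(G(iy)-M)_{uu'}\|_2\le Cy^{-1/8}$ if
$1\le y\le N^\delta$.
\end{lem}

A Herglotz function is bounded on each compact subset of $\C_+$ by a constant
times its modulus at $i$. Hence $s$, the entries of $G$ and their $z$-derivatives
have bounded moments on compact sets. So does the number of points of $\xi_N$ in
a bounded interval.

\subsection{Rotation of the nearby eigenvectors}

In the rest of this section $\omega_N\to\omega\in\Omega_0$, so $\kappa$ is
bounded. We first reduce to the case
\begin{equation}\label{div}
W=\sqrt{1-t}\,W_0+\sqrt t\,W_1 ,
\end{equation}
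where $t>0$ is fixed, $W_0$ is a Wigner matrix, and $W_1$ is an independent GOE
matrix. We use the moment matching method \cite{TV,EY}. For small $t$ one can
choose $W_0$ so that the off-diagonal law of (\ref{div}) has the given third
moment, and the given fourth moment up to $O(t)$.

Replace the $W_{ab}$ one at a time in a smooth compactly supported function of
finitely many values $s(z)$. By Lemma \ref{mom}(ii), the fourth Taylor
coefficient has bounded expectation. An off-diagonal step therefore costs
$O(tN^{-2}+N^{-5/2+\varepsilon})$. A diagonal step costs
$O(N^{-3/2+\varepsilon})$. The total is $O(t)+o(1)$. Since the point process is a
continuous function of the Herglotz function $s$, it suffices to treat
(\ref{div}).

From now on $x_j$ denotes the rescaled eigenvalues of $W$, and $G_0$ its
resolvent. Write $W=O\,{\rm diag}(\lambda_j)O^T$, with random signs in the
columns of $O$. Let $L=N^\delta$, where $\delta\le1/10$ is small. Let $K$ be the
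number of $x_j$ in $[-L,L]$. By the local semicircle law \cite{EY},
$K-2L/\pi\prec1$. Let $R$ be Haar distributed on the group $O(K)$ acting on these
indices. Let $W^R$ be obtained from $W$ by replacing $O$ with $OR$.

\begin{lem}\label{rot}
The total variation distance between the laws of $W$ and $W^R$ tends to zero.
\end{lem}

\begin{proof}
Given $W_0$, the matrix $W$ has density
$p(W)\propto\exp\{-N\Tr(W-\sqrt{1-t}W_0)^2/4t\}$. The map $O\mapsto OR$ preserves
the Lebesgue measure. So it suffices to show that $p(W^R)/p(W)\to1$ in
probability.

Put $Z=W^R-W$. Since $\Tr W^2$ is unchanged, $\log(p(W^R)/p(W))$ is a fixed
multiple of $N\Tr W_0Z$, and $\Tr WZ=-\|Z\|_\HS^2/2$. Also
$\|Z\|_\HS\prec L^{3/2}/N$. Write
$$
W_0=\sqrt{1-t}\,W+\sqrt t\,\tilde W,\qquad
\tilde W=\sqrt t\,W_0-\sqrt{1-t}\,W_1 .
$$
Then $\E\tilde W_{ab}=\E\tilde W_{ab}W_{ab}=0$.

Let $P$ be the spectral projection of $W$ on the window, and let
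$\Gamma=\Im G_0(iL)$. Since $P\lesssim(L/N)\Gamma$,
$$
\E\|P\tilde WP\|_\HS^2\lesssim\frac{L^2}{N^2}\sum_{a,b,c,d}
\E\,\tilde W_{ab}\Gamma_{bc}\tilde W_{cd}\Gamma_{da}.
$$
The $O(N^2)$ terms with $\{a,b\}=\{c,d\}$ are $O(N^{-1+\varepsilon})$. In the
other terms, expand $\Gamma_{bc}\Gamma_{da}$ in $W_{ab}$ and $W_{cd}$. The parts
of degree at most one in either variable have mean zero. So each of these terms
is $O(N^{-3+\varepsilon})$, and
$\E\|P\tilde WP\|_\HS^2\lesssim L^2N^{-1+\varepsilon}$. As $Z=PZP$, we conclude
that in probability
$$
N\Tr W_0Z=O\big(N^\varepsilon(L^3N^{-1}+L^{5/2}N^{-1/2})\big)=o(1).\qedhere
$$
\end{proof}

\subsection{Elimination of the distant eigenvalues}

We use two known results on Wigner matrices. Let $T_1,\dots,T_k$ be deterministic
traceless matrices with bounded Hilbert-Schmidt norms. First, by \cite{CEH},
\begin{equation}\label{ETH}
\max_{i,j}|(O^TT_1O)_{ij}|\prec N^{-1}.
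\end{equation}
Second, let $m_{\rm sc}$ be the Stieltjes transform of the semicircle density
$\rho_{\rm sc}$. For bounded nonreal $w_j$, put $\eta=\min|\Im w_j|$ and
$\varrho=\max|\Im m_{\rm sc}(w_j)|$. If $N\eta\varrho\ge N^\varepsilon$, then by
\cite[Theorem 2.2]{CES}
\begin{equation}\label{RU}
\Tr\prod_{j=1}^k\{T_j(W-w_j)^{-1}\}-\Tr(T_1\cdots T_k)\prod_{j=1}^km_{\rm sc}(w_j)
\prec(N\eta)^{-1/2}.
\end{equation}

In this subsection $\gamma(x)=(L+|x|)^{-1}$. We also put
$$
[\varphi]=N\int\varphi(Nv(\lambda-E))\rho_{\rm sc}(\lambda)\,d\lambda .
$$

\begin{lem}\label{chain}
Let $T_j$ be deterministic, with bounded trace and Hilbert-Schmidt norm, and put
$\Xi_j=NvO^TT_jO$. Suppose that on $[-5N,5N]$ the functions $\varphi_j$ satisfy
$|\varphi_j|\lesssim\gamma$ and have total variation $O(1/L)$. Then
$$
\Tr(\Xi_1\varphi_1\cdots\Xi_k\varphi_k)
-v^k\Tr(T_1\cdots T_k)\prod_j[\varphi_j]\prec L^{-1/4}.
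$$
\end{lem}

\begin{proof}
By (\ref{ETH}), a trace of this form is
$\prec\prod_j\sum_i|\varphi_j(x_i)|$ for arbitrary functions. By the local
semicircle law, each of these sums is $\prec1$ for the given ones.

We may assume that the $T_j$ are traceless. Indeed, for $k=1$ the scalar part of
$T_1$ gives the main term. For $k\ge2$ a scalar part joins two functions into
one, whose sum is $\prec1/L$. Removing it changes $\Tr(T_1\cdots T_k)$ by
$O(1/N)$.

Set $\varphi_j=0$ where $|\lambda|>2-L^{-1/2}$, and convolve with the Poisson
kernel of width $y=L^{1/2}$. Convolution changes a unit step at $x_0$ by
$O(y/(y+|x-x_0|))$. By the bound on the total variation, the two operations
change $\varphi_j$ by a function whose absolute sum over the $x_i$ is
$\prec L^{-1/2}$. The same bound holds for the change of $[\varphi_j]$.

Each new function is an integral of the functions $(x-u\mp iy)^{-1}$ against
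measures in $u$ of total mass $O(\log N)$. At these spectral parameters
$N\eta\ge L^{1/2}$ and $N\eta\varrho\gtrsim L^{1/4}$. Integrating (\ref{RU})
proves the lemma.
\end{proof}

\begin{prop}\label{finite}
If $\omega_N\to\omega\in\Omega_0$, then $\xi_N$ converges in law to $\Pi_\omega$.
\end{prop}

\begin{proof}
Put $T=(1+mA)^{-1}A$. Its Hilbert-Schmidt norm is bounded. So is its trace,
because $\Tr A=0$. With $\Xi=NvO^TTO$ and $z$ fixed,
\begin{align*}
\cD_N(z)\equiv\frac{\det(1+AG_0(z))}{\det(1+mA)}
&=\det(1+T(G_0(z)-m))\\
&=\det(1+\X\!\!\!\phantom{.}(f+d_L)),
\end{align*}
where $\X=\Xi$ and $f(x)=(x-z)^{-1}-m/(Nv)-d_L(x)$. The function $f$ is constant
on $[-L,L]$. It satisfies the assumptions of Lemma \ref{chain}, and
$[f]=O(1/L)$.

Let $P$ now be the indicator of $[-L,L]$, and put
$\cX=\gamma^{1/2}\Xi\gamma^{1/2}$ and $\cK=\cX f/\gamma$. Lemma \ref{chain} gives
$\|\cX\|_\HS\prec1$ and
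$$
\|\cK\cX\|_\HS^2+|\Tr\cK|+|\Tr\cK^2|+L^{-1}|\Tr\Xi f\Xi P|\prec L^{-1/4}.
$$
By (\ref{square}), $\det(1+\Xi f)\to1$. Moreover $P(1+\Xi f)^{-1}\Xi P=Y+Y_1$,
with $Y=P\Xi P$ and
$$
Y_1=-P\Xi f\Xi P+P\gamma^{-1/2}(1+\cK)^{-1}\cK(\cK\cX)\gamma^{-1/2}P.
$$
Since $\gamma$ is comparable to $1/K$ on the window,
$\|Y_1\|_\HS+|\Tr Y_1|\prec KL^{-1/8}$.

By Lemma \ref{rot} we may replace $W$ by $W^R$, that is, $\Xi$ by $R^T\Xi R$.
Since $f$ commutes with $R$, the determinant becomes
$$
\det(1+\Xi f)\,\det\big(1+R^T(Y+Y_1)R\,d_L\big).
$$
Together with Lemma \ref{mom} for $W$ and for $H$, this proves condition (c) of
Section 4.1.

The convergence in (a) is the fixed energy universality of real Wigner matrices
\cite{BEYY,LSY}. For the counting estimate let $s^0$ be the function $s$ for
$B=0$. Take $1\le x\le L$ and $y=\sqrt x$. Comparing an indicator with its
Poisson integral gives
\begin{multline*}
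\Big|n(x)-\frac1\pi\int_0^x\Im s^0(u+iy)\,du\Big|\\
\lesssim y\sum_{e\in\{0,x\}}
\Big(\Im s^0(e+iy)+\int_y^x\Im s^0(e+iu)\frac{du}u\Big).
\end{multline*}
By Lemma \ref{mom}(i), $\E|n(x)-x/\pi|\lesssim\sqrt x\log(2+x)$. Negative $x$ are
treated in the same way.

Lemma \ref{chain} with $\varphi_j=\pi P/2L$ shows that the traces in (b) differ
by $o(1)$ from those of the same words in $vT$. The latter are bounded, so every
subsequence has a further one along which they all converge. Finally,
$$
vT=\frac{1-V^{-1}}{2i}\qquad\mbox{for the unitary matrix}\quad
V=(1+mA)(1+\bar mA)^{-1}.
$$
The constants in (b) are thus those of the circular model (\ref{circdet}). By
Proposition \ref{inv}, $\xi_N$ and $\xi(UV)$ have the same limit. Since
$A^T=-A$,
$$
\frac{V-V^T}2=\frac{2ivA}{1-\bar m^2A^2},\qquad
\Big|\frac{2vb}{1-\bar m^2b^2}\Big|^2=\sigma(b).
$$
Hence $\omega(V)=\omega_N$, and Theorem \ref{circ} completes the proof.
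\end{proof}

\section{The Unitary Limit}

Suppose now that $|\omega_N|\to\infty$, or equivalently $\kappa\to\infty$. Again
$x_j$ denotes the rescaled eigenvalues of $H$, with orthonormal eigenvectors
$u_j$. The terms with transposes in (\ref{loop}) are integrals against
$$
\mu_N=\sum_{i,j}|u_i^Tu_j|^2\delta_{(x_i,x_j)} .
$$
Both marginals of this measure are equal to $\xi_N$.

\subsection{Decay of the overlaps}

\begin{prop}\label{overlap}
For fixed nonreal $z$ and $z'$,
$$
\E\int\frac{d\mu_N(x,x')}{|x-z||x'-z'|}\to0.
$$
\end{prop}

\begin{proof}
In this proof $y\ge1$ is fixed before $N\to\infty$, and constants do not depend
on $y$. Put $G=G(iy)$ and $F=G\bar G/N$, where the bar is entrywise conjugation.
By (\ref{ward}) and Lemma \ref{mom}, the entries of $F$ are $O(1/y)$ in every
$L^p$.

{\it Step 1: the mean of $F$.} We have $F=-M(W+m)F$, up to a matrix with entries
$\prec1/N$. With (\ref{IBP}), this expresses $\E F_{uu'}$ as
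$$
\E\Big[v(s-i)MF+\av FM\bar G+\frac1NM(G^TF+F^T\bar G)\Big]_{uu'}
$$
plus the third order term and $o(1)$. The first term is $O(y^{-2})$, and so is the
last by (\ref{ward}).

The third order term is at most
$CN^{-3/2}\sum_{a,b}|M_{ua}|\,\E|\partial_{ab}^2F_{bu'}|$. Each monomial in the
derivative contains one entry of $F$ and two entries of $G$ or $\bar G$. The
index $b$ occurs three times, so some factor contains it exactly once. By
(\ref{ward}), the mean square over $b$ of that factor is $O(y^{-1})$ for $G$ and
$O(y^{-3})$ for $F$. So this term is $O(y^{-3/2})$. Lemma \ref{mom}(ii) now gives
\begin{equation}\label{meanF}
\E F_{uu'}=(M\bar M)_{uu'}\,\E\av F+O(y^{-9/8}).
\end{equation}

{\it Step 2: one row at a time.} Fix $a$ and put $\beta=Ae_a$, which is
orthogonal to $e_a$. Multiply row and column $a$ of $A$ by $t\in[0,1]$. Denote
the resulting matrices by $G_t,F_t,M_t$, and put $f(t)=\E\,\beta^*F_te_a$.

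At $t=0$, changing the signs of the $W_{ab}$, $b\ne a$, changes the sign of
$\beta^*F_0e_a$. Each of these $N-1$ sign changes preserves two moments. By
Taylor's formula and Lemma \ref{mom}(ii), each alters the expectation by
$O(N^{-3/2}|\beta|)$. Hence $f(0)=O(N^{-1/2}|\beta|)$.

With $\dot A=\beta e_a^*+e_a\beta^*$, we have
$\dot F_t=-G_t\dot AF_t+F_t\dot A\bar G_t$. The matrix $M_t\bar M_t$ satisfies the
same equation with $M_t$ in place of $G_t$, and $\beta^*M_0\bar M_0e_a=0$. Also
$\E\av{\dot F_t}=O(y^{-2})$ by (\ref{ward}).

In $f'(t)$ we replace $G_t$ by $M_t$ using Lemma \ref{mom}(ii), and then apply
(\ref{meanF}). Every term contains $\beta$ twice. Integrating in $t$, we get
$$
f(1)=\beta^*M\bar Me_a\,\E\av F+O\big(|\beta|^2y^{-9/8}+N^{-1/2}|\beta|\big).
$$
Summation over $a$ yields
\begin{equation}\label{AF}
\E\Tr AF=\Tr(AM\bar M)\,\E\av F+O(\kappa y^{-9/8}+\sqrt\kappa).
\end{equation}

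The resolvent identity $\bar G-G=2\bar G(A-iy/(Nv))G$ shows that
$|\Tr AF|\lesssim\Im s(iy)$. On the other hand, $M\bar M=(1-A^2+2ivA)^{-1}$.
Pairing the eigenvalues $\pm b_j$ gives $\Tr AM\bar M=-i|\omega_N|/v$. Dividing
(\ref{AF}) by $\kappa$, we obtain
\begin{equation}\label{opp}
\limsup_N\Big|\E\int\frac{d\mu_N}{(x-iy)(x'+iy)}\Big|
=\limsup_N\frac{|\E\av F|}{v^2}\lesssim y^{-9/8}.
\end{equation}

{\it Step 3: the mass grows sublinearly.} Put
$$
q(y)=\int\frac{d\mu_N}{(x-iy)(x'-iy)},\qquad
Q(y)=\int\frac{d\mu_N}{|x-iy||x'-iy|}\le\frac{\Im s(iy)}y .
$$
Applying (\ref{IBP}) to $N^{-2}\Tr WG^TG$ gives
$$
\E\Big[s(iy)q(y)+\int\frac{d\mu_N}{(x-iy)^2(x'-iy)}\Big]\to0.
$$
Therefore
\begin{equation}\label{same}
|\E q(y)|\lesssim y^{-1}\|Q(y)\|_2+o(1).
\end{equation}
In particular $\E q(y)=O(y^{-2})$. Combine this with (\ref{opp}), using
$2\Im w\Im w'=\Re(w\bar w'-ww')$. It follows that
$$
\limsup_N\E\mu_N([-y,y]^2)\lesssim y^{7/8}.
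$$

{\it Step 4: the mass vanishes.} By the Cauchy-Schwarz inequality and Lemma
\ref{mom}(i), the region outside $[-r,r]^2$ contributes $O_{z,z'}(r^{-1/2})$ to
the expectation in the proposition. So it suffices to prove that every vague
subsequential limit $\mu$ of $\E\mu_N$ is zero.

This tail bound, Step 3 and a dyadic decomposition give
$\limsup\E Q(y)\lesssim y^{-9/8}$. Interpolation with $\|Q(y)\|_4\lesssim1/y$
gives $\limsup\|Q(y)\|_2\lesssim y^{-1-1/24}$. Thus (\ref{same}) implies
$$
\Big|\int\frac{d\mu}{(x-iy)(x'-iy)}\Big|\lesssim y^{-2-1/24}.
$$
We integrate this over $[y,\infty)$. Fubini's theorem applies by the bound on
$\E Q$, and
$$
-\Re\int_y^\infty\frac{dt}{(x-it)(x'-it)}
=\frac1{x'-x}\int_x^{x'}\frac{y\,du}{u^2+y^2}.
$$
The right side is positive everywhere, and is at least $1/(2y)$ on $[-y,y]^2$.
Hence $\mu([-y,y]^2)\lesssim y^{-1/24}$ for all $y\ge1$, so $\mu=0$.
\end{proof}

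\subsection{Identification of the limit}

Bourgade and Huang \cite{BH} showed that limiting loop equations characterize
random matrix statistics. We follow this idea, and prove directly the case that we
need, using bounded observables.

Let $\zeta(z)=e^{-Ez/2v}\prod_j(x_j-z)$, so that $\zeta'/\zeta=-s$. The
inequality $|1+w|\le\exp(\Re w+|w|^2/2)$ gives
$$
|\zeta(z)/\zeta(i)|\le\exp\{(|z-i|+|z-i|^2)|s(i)|\}.
$$
Thus $\zeta/|\zeta(i)|$ is a tight sequence of real entire functions. We pass to
a subsequential limit, and keep the notation $\zeta$ and $s$ for it. By Hurwitz's
theorem, its zeros form the limit of $\xi_N$.

For $z_1,\dots,z_n\in\C_+$ and signs $c_1,\dots,c_n$, put $z_{a+n}=\bar z_a$,
$c_{a+n}=-c_a$ and
$$
Z=\E\prod_{a=1}^{2n}\zeta(z_a)^{c_a}.
$$
The product has modulus one. At finite $N$ we use it as $\Psi$ in (\ref{loop}),
with $z=z_a$ and ${\cal G}=\Psi\sum_bc_bG(z_b)$. The terms with transposes vanish
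in the limit by Proposition \ref{overlap}. The others converge by Lemma
\ref{mom}, which also shows that $Z$ is smooth. Let $\partial_a$ be the Wirtinger
derivative $\partial/\partial z_a$. At distinct points we obtain
\begin{equation}\label{BPZ}
\partial_a^2Z+Z+\sum_{b\ne a}\frac{c_ac_b\partial_aZ-\partial_bZ}{z_a-z_b}=0,
\qquad1\le a\le2n.
\end{equation}
By Lemma \ref{mom}(i),
\begin{equation}\label{bc}
|\partial_aZ+ic_aZ|\le\E|s(z_a)-i|\lesssim1/\Im z_a,
\qquad a\le n,\quad\Im z_a\ge1.
\end{equation}
The next lemma is proved in Appendix B.

\begin{lem}\label{uniq}
Let $\zeta\not\equiv0$ be a random real entire function with only real zeros. If
the functions $Z$ are smooth and satisfy $(\ref{BPZ})$ and $(\ref{bc})$ for all
$n$ and all signs, then they are uniquely determined.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $Z$ are the joint moments of the unimodular field
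$\zeta(\bar z)/\zeta(z)$. This field determines $s$, and hence the zeros. By
Lemma \ref{uniq}, all sequences with $\omega_N\to\infty$ give the same limit law
for $\xi_N$.

The function (\ref{sigma}) maps $[0,1]$ onto itself, so every $\omega\in\Omega$
is the limit of some $\omega_N$. We also have
$\Pi_{(\tau;0,\dots)}\to\Pi_\infty$ as $\tau\to\infty$. By Proposition
\ref{finite} and a diagonal argument, there is a sequence with
$\omega_N\to\infty$ whose limit is $\Pi_\infty$. The common limit is therefore
$\Pi_\infty$.

We have shown that $\omega_N\to\omega$ implies convergence to $\Pi_\omega$, for
every $\omega\in\Omega$. The proofs apply equally along subsequences. The
correlation functions converge because the numbers of points in bounded intervals
have bounded moments. Injectivity is proved in Appendix C. Together with the
compactness of $\Omega$, it gives the converse implication.
\end{proof}

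\appendix
\vskip 5mm
\noindent{\LARGE\bf Appendices}

\section{Proof of Lemma \ref{mom}}

The use of loop equations in part (i) follows \cite{BMP}. For undeformed Wigner
matrices, bounds of this kind go back to \cite{CMS}.

(i) Put $P=s^2+1$ and $y=\Im z$, and take $\Psi=P^{p-1}\bar P^p$ in (\ref{loop}).
We have $ds=-(Nv)^{-1}\Tr(G^2dH)$, $\|G\|_\HS^2=(Nv)^2\Im s/y$ and
$\|G\|\le Nv/y$. Therefore
$$
\E|P|^{2p}\lesssim y^{-1}\E|s||P|^{2p-1}+y^{-2}\E|s|^2|P|^{2p-2}
+N^{-\varepsilon_0/3}.
$$
For small $\delta$ the last term is at most $y^{-2p}$. Since $|s|^2\le1+|P|$,
Young's inequality gives $\|P\|_{2p}\lesssim1/y$. Finally $|s-i|\le|P|$, because
$|s+i|\ge1$.

(ii) For a unit vector $u$ put $\Delta=(G(iy)-M)_{uu}$ and
$\Theta=|\Delta|^2/(1+|\Delta|^2)$. Let $\varpi(y)=\sup_u\P(|\Delta|>1)$. By
(\ref{ward}) and polarization, every entry $X$ of $G(iy)$ satisfies
\begin{equation}\label{tail}
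\P(|X|>C_1\lambda)\le4\varpi(\lambda y),\qquad\lambda\ge1.
\end{equation}

For $p\ge2$ let $\Phi=\bar\Delta\Theta^{p-1}/(1+|\Delta|^2)$. Its derivatives in
$(\Delta,\bar\Delta)$ are bounded, and those of order at most two are
$O(\Theta^{p-2})$. We have $\Delta=-(M(W+m)G)_{uu}$ up to an error $\prec y/N$.
So (\ref{IBP}) gives
\begin{align*}
\E\Theta^p={}&\E\Big[v(s-i)(MG)_{uu}\Phi+\frac1N(MG^TG)_{uu}\Phi
-\frac1N\sum_{a,b}M_{ua}G_{bu}\partial_{ab}\Phi\Big]\\
&+O(N^{-3/2})\sum_{a,b}|M_{ua}|\,\E|\partial_{ab}^2(G_{bu}\Phi)|+O(N^{-1/3}).
\end{align*}
By (\ref{ward}), the second and third terms are bounded by $\Theta^{p-2}/y$ times
sums of products of at most two entries.

In the last sum, the weights $N^{-3/2}|M_{ua}|$ have bounded total mass. Each
monomial contains at most five entries, and one of them contains the index $b$
exactly once. Call it $X_b$, and call the product of the others $X'$. We use
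$|X_bX'|\le y^{1/2}|X_b|^2+y^{-1/2}|X'|^2$, and apply (\ref{ward}) to the average
over $b$. The first term is split in the same way. This gives
\begin{equation}\label{Theta}
\E\Theta^p\lesssim y^{-1/2}\sup_X
\E\big[\Theta^{p-2}(1+|X|^8+y|s-i|^2)\big]+N^{-1/3},
\end{equation}
where $X$ runs over the entries of $G(iy)$.

Let $r=p/8>8$. Split the expectation according to whether $|X|\le C_1y^{1/32}$.
Young's inequality and (i) give, for $y\le N^\delta$ and small $\delta$,
$$
\varpi(y)\lesssim y^{-r}+\sup_X\E\big[|X|^8;\,|X|>C_1y^{1/32}\big].
$$
Let $k_N=\sup_{1\le y\le N^\delta}y^r\varpi(y)$, which is finite. For
$N^\delta\le y\le N^{1/2}$, (\ref{LL}) gives $\varpi(y)\le y^{-r}$. It also shows
that values $|X|>N^{1/4}$ contribute negligibly. Thus (\ref{tail}) implies
$$
y^r\varpi(y)\le C+C(1+k_N)y^{-(r-8)/32}.
$$
Above a fixed $y_0$ the right side is at most $C'+k_N/2$. Below $y_0$ the left
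side is at most $y_0^r$. Hence $k_N$ is bounded.

Since $r$ is arbitrary, (\ref{tail}) bounds every moment of $X$. Then
(\ref{Theta}) with $p=2$ gives $\E\Theta^2\lesssim y^{-1/2}$. It follows that
$\E|\Delta|^2=\E\Theta(1+|\Delta|^2)\lesssim y^{-1/4}$. Polarization completes
the proof. \qed

\section{Proof of Lemma \ref{uniq}}

The system (\ref{BPZ}) is of Belavin-Polyakov-Zamolodchikov type \cite{BPZ}, and
it has solutions of the usual Coulomb gas form. For
$\epsilon\in\{\pm1\}^{2n}$ put
$$
Z_\epsilon=e^{i\sum_a\epsilon_az_a}\prod_{a<b}(z_a-z_b)^{\gamma_{ab}},\qquad
\gamma_{ab}=\frac{\epsilon_a\epsilon_b-c_ac_b}2\in\{0,\pm1\}.
$$
Substitute this in (\ref{BPZ}). The constant terms cancel. The simple poles, the
double poles and the terms in $\{(z_a-z_b)(z_a-z_d)\}^{-1}$ cancel because,
respectively,
\begin{gather*}
2\epsilon_a\gamma_{ab}+c_ac_b\epsilon_a=\epsilon_b,\qquad
\gamma_{ab}(\gamma_{ab}+c_ac_b)=0,\\
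2\gamma_{ab}\gamma_{ad}+c_ac_b\gamma_{ad}+c_ac_d\gamma_{ab}=\gamma_{bd}.
\end{gather*}
These $4^n$ solutions are linearly independent, as their exponential factors are
distinct.

By induction on the order, (\ref{BPZ}) expresses every derivative of a solution
through the $4^n$ derivatives in which no $\partial_a$ is repeated. These
therefore satisfy a closed first order linear system. The domain of distinct
points in $\C_+^n$ is connected, so the $Z_\epsilon$ span all solutions.

We now use induction on $n$, starting with $Z=1$ for $n=0$. Let
$\sum_\epsilon C_\epsilon Z_\epsilon$ be the difference of the functions $Z$ of
two such random entire functions. It is bounded. It tends to zero as
$\Im z_a\to0$, for all but countably many $\Re z_a$, because
$\zeta(z_a)/\zeta(\bar z_a)\to1$. It also tends to zero as $z_a\to z_b$ when
$a,b\le n$ and $c_a=-c_b$.

Fix $a\le n$. The terms with $(\epsilon_a,\epsilon_{a+n})=(-,+)$ grow
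exponentially in $\Im z_a$, so their coefficients vanish. As $\Im z_a\to0$, the
terms with $\epsilon_a=\epsilon_{a+n}$ tend to zero, since $\gamma_{a,a+n}=1$.
Those with $(\epsilon_a,\epsilon_{a+n})=(+,-)$ tend, up to sign, to the
independent solutions in the other variables. So their coefficients vanish too.

Only the terms with $\epsilon_{a+n}=\epsilon_a$ for all $a\le n$ remain. Each is
$\exp(2i\sum_{a\le n}\epsilon_a\Re z_a)$ times a homogeneous rational function of
degree $(\sum_{a\le n}\epsilon_a)^2$. Along a generic ray $tz$, $t\to\infty$, the
frequencies are distinct. Boundedness excludes the terms of positive degree. Then
(\ref{bc}) forces $C_\epsilon(\epsilon_a+c_a)=0$ for all $a\le n$.

So at most one term is left. It has $\epsilon_a=-c_a$ for $a\le n$, and
$\sum_{a\le n}c_a=0$. Choose $a,b\le n$ with $c_a=-c_b$. Since $\gamma_{ab}=0$,
this term has a nonzero limit as $z_a\to z_b$. Its coefficient must vanish. \qed

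\section{Injectivity of the Parametrization}

By (\ref{rho}), $\rho_2(x,0)=\pi^{-2}-S(x)^2+D_\omega(x)I_\omega(x)$. For
$\omega\in\Omega_0$ put $\psi(k)=k\Lambda_\omega(k)$. On $(0,2)$, the Fourier
transform of $D_\omega I_\omega$ is a fixed nonzero multiple of
$$
h(t)=\int_0^t\frac{\psi(1+u-t)}{\psi(1+u)}\,du=t-(1+2|\omega|)t^2+O(t^3).
$$
So $\Pi_\omega\ne\Pi_\infty$, and $\Pi_\omega$ determines $|\omega|$.

Continue $h$ analytically along rays from the origin. The zeros of the entire
function $\psi$ lie on the imaginary axis. Hence each ray contains at most one
point $t_0$ with $\psi(1+t_0)=0$. Suppose that this zero has order $n$. Since
$\psi(1)=1$, the function $|h(t)|$ is comparable to $|t-t_0|^{1-n}$ as $t\to t_0$
along the ray, or to $|\log|t-t_0||$ if $n=1$. There is no other singularity.

Thus $h$ determines the zeros of $\Lambda_\omega$ with their multiplicities. They
are the points $\pm i(1/\sigma_j-1)^{1/2}$ with $\sigma_j>0$. This determines all
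the $\sigma_j$, and then $\tau=|\omega|-\sum_j\sigma_j$. \qed

\end{document}
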